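\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{natbib}
\SetKwInput{KwOutput}{Output}
\SetKwProg{Fn}{Function}{:}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fair Division with Weighted Agents:\\ A Tight Cube-Root Bound for Approximate EFX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide indivisible goods among $n$ agents who have additive valuations and unequal entitlements. With equal entitlements, \emph{envy-freeness up to any good (EFX)} can always be approximated within a constant factor. For its weighted version, \emph{WEFX}, a constant factor was known for two agents, and the general case was open. We show that no constant factor is achievable, and that the best possible factor is $\Theta(n^{-1/3})$. In one direction, we give an instance with only two distinct weights that has no complete $\alpha$-WEFX allocation for any $\alpha>(n-3)^{-1/3}$. In the other, we give a polynomial-time algorithm that finds a complete $1/(16\lceil n^{1/3}\rceil)$-WEFX allocation for arbitrary weights and any number of goods. The algorithm lets agents trade with the pool of unallocated goods while it limits the envy of all other agents toward the heaviest one, who can then take what is left.
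\end{abstract}

\section{Introduction}
The theory of \emph{fair division}, which goes back to \citet{Steinhaus48}, asks how agents with different tastes should share a common stock of resources. Its central criterion is \emph{envy-freeness}~\citep{Foley67}: nobody should prefer another agent's share to her own.

Indivisible goods make this criterion unattainable, so it is usually relaxed. \emph{Envy-freeness up to one good (EF1)} tolerates envy that disappears when some good is removed from the envied bundle~\citep{Lipton04,Budish11}. \emph{Envy-freeness up to any good (EFX)} requires that every such removal work~\citep{Caragiannis19}. For additive valuations, exact EFX remains open, but constant-factor approximations are known for any number of agents~\citep{PlautRo20,Amanatidis20,Prakash26}.

These notions presume that all agents have the same claim. When they do not, each agent is given a \emph{weight}, and values are compared per unit of weight. The weighted form of EF1 can always be satisfied under additive valuations~\citep{Chakraborty21}. The weighted form of EFX, called \emph{WEFX}, cannot: \citet{Springer24} showed that it fails already for two agents. They also began the study of its approximability, and \citet{NeohTeh25} obtained a constant factor for two agents. This leaves the following question.
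\begin{quote}
\emph{Which approximation of WEFX can be guaranteed to $n$ agents with additive valuations and arbitrary weights? In particular, is a constant factor possible?}
\end{quote}

\paragraph{Applications of fairness with weighted agents.}
Unequal claims arise among heirs of different degrees, among partners who invested different amounts in a firm, and among parties that divide offices after an election. In these settings an agent may accept that one valuable item had to go to somebody else. She has a better complaint if its recipient was given further items as well. WEFX rules out this complaint and weighted EF1 does not, so it matters how much of WEFX can be promised.

\paragraph{On computing WEFX allocations.}
The approximation algorithms for EFX complete a partial allocation by rotating bundles along envy cycles and adding goods to unenvied bundles. This fails with weights, because a bundle that is acceptable in the hands of a heavy agent may be far too large for a light one. Weighted picking sequences avoid rotations, but they give no control over the value of an agent's first pick.

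Our approach instead shares some features with that of \citet{Bu22} to fair division with prioritized agents. They maintain a one-way invariant, that a set $P$ of agents does not envy its complement $Q$. Subject to it, agents exchange their bundles for envied subsets of the pool of unallocated goods, an operation due to \citet{Chaudhury21charity}. Their model has no weights, and their general algorithm leaves a few goods unallocated. We maintain a similar invariant, weighted and approximate, that limits envy toward the heaviest agent. We then show that suitable exchanges make the pool small enough for this agent to take.

\subsection{Our Results}
Let $\alpha^*(n)$ be the supremum of all $\alpha$ such that every instance with $n$ additive agents has a complete $\alpha$-WEFX allocation. We prove that, for $n\ge4$,
\[
\frac{1}{16\lceil n^{1/3}\rceil}\ \le\ \alpha^*(n)\ \le\ \frac{1}{(n-3)^{1/3}} .
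\]
This determines $\alpha^*(n)$ up to a constant factor.

The impossibility result (Sect.~\ref{sect:two}) needs only two distinct weights and $2n-3$ goods. The same family of instances shows that any fixed approximation factor may force $\Omega(n)$ goods to remain unallocated.

The positive result (Theorem~\ref{thm:main}) holds for every $n\ge2$ and comes with a polynomial-time algorithm. To our knowledge, it is the first guarantee for three or more agents with general additive valuations that depends neither on the weights nor on the number of goods. The allocation is in fact fairer than approximate WEFX requires: each bundle is a single good, or else the approximate inequality holds with no good removed.

We have not optimized the constant $16$. Section~\ref{sect:conclusion} lists this and other remaining questions.

\subsection{Related Work}
With equal weights and additive valuations, EFX allocations exist for three agents~\citep{Chaudhury20}. For any number of agents, the approximation factor has risen from $1/2$~\citep{PlautRo20} to $0.618$~\citep{Amanatidis20,Farhadi21} and recently to $1/\sqrt2$~\citep{Prakash26}. For submodular valuations, EFX allocations need not exist~\citep{Akrami26}. If goods may be left over, exact EFX is possible with at most $n-1$ of them~\citep{Chaudhury21charity}, and $(1-\epsilon)$-EFX with $o(n)$ of them for every fixed $\epsilon>0$~\citep{Chaudhury21rainbow}.

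The closest work is on WEFX itself. For two agents, \citet{Springer24} ruled out factors above roughly $0.786$ and gave a guarantee that decays with the number of goods. \citet{NeohTeh25} improved the two-agent guarantee to $1/4$. Share-based notions for weighted agents are studied by \citet{Farhadi19} and \citet{Babaioff24}, and \citet{Suksompong25} surveys the area.

Our proof also borrows the device of rescaling valuations and pricing each good at its largest rescaled value. It comes from market-based algorithms~\citep{Barman18}, and similar rescalings are used for approximate EFX by \citet{Farhadi21} and \citet{Prakash26}. The new ingredients are the use of two price systems and the way expensive goods are placed after they return to the pool.

\section{Preliminaries}
There are $m$ indivisible goods, forming a set $M$, and $n\ge2$ agents $N=\{1,\dots,n\}$. Agent $i$ has a weight $w_i>0$ and a value $v_i(g)\ge0$ for each good $g$. We order the agents so that $w_1\le\dots\le w_n$, and write $W=w_n$ and $r=w_n/w_1$. For every function $x$ on goods, $x(S)$ denotes $\sum_{g\in S}x(g)$. In particular, valuations are additive.

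A \emph{partial allocation} consists of disjoint, possibly empty bundles $A_1,\dots,A_n\subseteq M$. The set $B$ of unallocated goods is the \emph{pool}. The allocation is \emph{complete} if $B=\emptyset$.

\begin{definition}
For $\alpha>0$, a partial allocation is \emph{$\alpha$-WEFX} if, for all distinct agents $i,j$ and every $g\in A_j$,
\[
\frac{v_i(A_i)}{w_i}\ \ge\ \alpha\cdot\frac{v_i(A_j\setminus\{g\})}{w_j}.
\]
\end{definition}
With equal weights this is $\alpha$-EFX. A bundle with one good never causes a violation, whatever its value.

\subsection{Two Simple Observations}
An $\alpha$-EFX allocation is $(\alpha/r)$-WEFX. Hence the problem is interesting only when the weights are far apart.

Additivity is needed for any guarantee that depends on $n$ alone. The following example uses submodular valuations of the kind employed by \citet{Chakraborty21}. Take an integer $r$, two agents with weights $1$ and $r$, and $r^2+2$ goods. Agent $1$ values a set $S$ at $|S|$, and agent $2$ values it at $\min\{1,|S|\}$. If agent $1$ receives at least two goods, then agent $2$'s condition gives $\alpha\le1/r$. Otherwise agent $2$ receives at least $r^2+1$ goods, and agent $1$'s condition gives $\alpha\le1/r$.

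\subsection{Trading with the Pool}
\begin{definition}
Agent $i$ \emph{trades for} a set $S\subseteq B$ if $S$ becomes her bundle and her previous bundle joins the pool.
\end{definition}

Our agents trade for minimal sets, whose value cannot overshoot by much.

\begin{proposition}\label{prop:minimal}
Let $x$ be a nonnegative function on goods and let $\theta>0$. If $S$ is inclusion-minimal with $x(S)\ge\theta$, then $|S|=1$ or $x(S)<2\theta$.
\end{proposition}
\begin{proof}
If $|S|\ge2$ and $g\in S$, then $\{g\}$ and $S\setminus\{g\}$ are proper subsets of $S$, so both have value below $\theta$.
\end{proof}

A minimal subset of a set $T$ with $x(T)\ge\theta$ is found by sorting $T$ in decreasing order of $x$ and taking the shortest prefix that reaches $\theta$.

\section{Two Distinct Weights}\label{sect:two}
This section proves the impossibility result. The instance also displays the obstacle that the algorithm of Sect.~\ref{sect:general} has to overcome.

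Fix $n\ge3$ and a real number $k\ge1$. The instance $I(n,k)$ is as follows.
\begin{itemize}
\item Agent $1$ has weight $1$, and agents $2,\dots,n$ have weight $k^2$.
\item There are $n-2$ \emph{prizes} and $n-1$ \emph{tokens} $y_2,\dots,y_n$.
\item Each agent $i\ge2$ values every prize at $k$, the token $y_i$ at $1$, and the other tokens at $0$.
\item Agent $1$ values every token at $1$ and every prize at $0$.
\end{itemize}

\begin{theorem}\label{thm:lower}
Let $\alpha>1/k$. If an $\alpha$-WEFX partial allocation of $I(n,k)$ leaves $d$ goods unallocated, then
\[
(d+1)(k^3+2)>n-1 .
\]
\end{theorem}
\begin{proof}
We first show that every allocated prize is alone in its bundle. Some agent $i\ge2$ has no prize, so $v_i(A_i)\le1$. Suppose that $A_j$ contains a prize and another good $g$. Then $j\ne i$, and removing $g$ gives
\[
\frac1{k^2}\ \ge\ \alpha\cdot\frac{k}{w_j}\ \ge\ \frac{\alpha}{k},
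\]
contrary to $\alpha>1/k$.

Next, agent $1$ has at most one token. Suppose that she has $y_i$ and a second token. Agent $i$ has at most one prize and does not have $y_i$, so $v_i(A_i)\le k$. Removing the second token from $A_1$ gives $k/k^2\ge\alpha$, again a contradiction.

It remains to count the allocated tokens. At least $n-2-d$ agents hold a prize, and they hold nothing else. There are two cases.
\begin{itemize}
\item Agent $1$ holds no prize. Then at most $d+1$ of the agents $2,\dots,n$ hold no prize. If one of them has $x$ tokens, then $1\ge v_1(A_1)\ge\alpha(x-1)/k^2$, so $x<k^3+1$. Thus fewer than $1+(d+1)(k^3+1)$ tokens are allocated.
\item Agent $1$ holds a prize. Then $v_1(A_1)=0$, so no bundle contains two tokens. At most $d+2$ tokens are allocated, which is again fewer than $1+(d+1)(k^3+1)$.
\end{itemize}
At least $n-1-d$ tokens are allocated. Hence $n-1-d<1+(d+1)(k^3+1)$, which is the claimed inequality.
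\end{proof}

\begin{corollary}\label{cor:lower}
For $n\ge4$ and $\alpha>(n-3)^{-1/3}$, some instance with $n$ agents has no complete $\alpha$-WEFX allocation. Moreover, for each fixed $\alpha\in(0,1]$, there are instances in which every $\alpha$-WEFX partial allocation leaves $\Omega(n)$ goods unallocated.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lower} with $k=(n-3)^{1/3}$ for the first claim, and with $k=2/\alpha$ for the second.
\end{proof}

The zero values are not essential. There are finitely many allocations and each violation is strict, so the zeros may be replaced by a sufficiently small positive number.

\section{General Weights}\label{sect:general}
We now allow arbitrary weights. The difficulty is the one seen in $I(n,k)$. A heavy agent who holds a much-envied good cannot receive anything else, so the other goods that she likes must go elsewhere. A light agent cannot hold two of them without being envied. If they are all given to one heavy agent, the light agent envies that agent instead.

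The following theorem shows that this costs no more than a factor of order $n^{1/3}$. From now on, let $L=\lceil n^{1/3}\rceil$, so that $L\ge2$ and $n\le L^3$.

\begin{theorem}\label{thm:main}
Every instance has a complete allocation $(A^*_1,\dots,A^*_n)$ in which each bundle $A^*_j$ satisfies at least one of the following:
\begin{itemize}
\item $|A^*_j|=1$;
\item $\displaystyle \frac{v_i(A^*_i)}{w_i}\ \ge\ \frac1{16L}\cdot\frac{v_i(A^*_j)}{w_j}$ for all $i\in N$.
\end{itemize}
Such an allocation is $1/(16L)$-WEFX, and it can be computed in polynomial time.
\end{theorem}

The plan is to gain a factor of $L$ three times. The first phase assigns prices so that the goods that may end up left over cost $O(L^3W)$ in total. A heavy agent who cannot take further goods has a utility far above her first-phase level, and this reduces the effective cost of the leftovers to $O(L^2W)$. In the second phase agents may trade for goods that others value up to $L$ times more, and this reduces each agent's own value for the leftovers to $O(LW)$. Finally, an approximation factor of order $L$ allows agent $n$ to take them.

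\subsection{The Main Algorithm}
If all values are zero, any allocation will do. Otherwise, let $\delta$ be the smallest positive value $v_i(g)$, and put
\[
\varepsilon=\frac{\delta}{17LW}.
\]
Algorithm~\ref{alg:main} runs two phases of trades, using the update rules in Algorithm~\ref{alg:rules}, and then distributes the pool. All ties between agents are broken in favor of the smallest index.

\begin{algorithm}[ht]
\caption{Computing a complete $1/(16L)$-WEFX allocation}\label{alg:main}
\KwOutput{an allocation satisfying Theorem~\ref{thm:main}.}
Set $A_i\leftarrow\emptyset$ and $t_i\leftarrow\varepsilon$ for all $i\in N$, and set $B\leftarrow M$\;
\lWhile{$U_0$ is applicable}{apply $U_0$ \quad (Phase 1)}
Freeze the levels $t_i$, the bids $b_i$ and the prices $p$\;
\lWhile{$U_1$ or $U_2$ is applicable}{apply one of them \quad (Phase 2)}
Freeze all quantities defined in Phase 2\;
Add $C_i$ to the bundle of each active open agent $i$\;\label{line:own}
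Add each big good that is still unallocated to the bundle of its host (Proposition~\ref{prop:host})\;\label{line:host}
Add all remaining goods to the bundle of agent $n$\;\label{line:rest}
\Return{the resulting allocation}
\end{algorithm}

\begin{algorithm}[ht]
\caption{The Update Rules $U_0$, $U_1$ and $U_2$}\label{alg:rules}
\Fn{$U_0$}{
\textbf{Precondition:} some agent $i$ has $p(B_i)\ge2w_i$\;
Agent $i$ trades for an inclusion-minimal $S\subseteq B_i$ with $p(S)\ge2w_i$\;
$t_i\leftarrow2t_i$\;
}
\Fn{$U_1$}{
\textbf{Precondition:} there are an active agent $i<n$ and a good $g\in B$ such that either $i$ is light and $c_i(g)\ge2w_i$, or $i$ is heavy and $c_i(g)\ge Lw_i$\;
Agent $i$ trades for $\{g\}$\;
}
\Fn{$U_2$}{
\textbf{Precondition:} some active agent $i$ has $c_i(D_i)\ge2w_i$\;
Agent $i$ trades for an inclusion-minimal $S\subseteq D_i$ with $c_i(S)\ge2w_i$\;
}
\end{algorithm}

\paragraph{Rule $U_0$:}
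In Phase 1, agent $i$ has a \emph{level} $t_i$, and her \emph{bid} for $g$ is $b_i(g)=v_i(g)/t_i$. The \emph{price} of $g$ is
\[
p(g)=\max\bigl\{b_1(g),\dots,b_{n-1}(g),\ \min\{b_n(g),2LW\}\bigr\}.
\]
Let $B_i$ be the set of goods in the pool for which agent $i$'s term attains this maximum. After tie-breaking, these sets partition $B$. Rule $U_0$ lets agent $i$ trade within $B_i$ and doubles her level.

The cap on agent $n$'s bid gives the other agents priority for expensive goods. By the definition of $p$, we have $b_i(g)\ge p(g)$ for $g\in B_i$, and
\begin{equation}\label{eq:bid}
b_k(g)\le p(g)\qquad\text{whenever $k<n$ or $p(g)<2LW$.}
\end{equation}
After Phase 1, the symbols $t_i$, $b_i$ and $p$ keep their final values. A good is \emph{big} if $p(g)\ge4W$, and \emph{small} otherwise.

\paragraph{Rule $U_1$:}
Phase 2 measures each agent by her current bundle. Define
\[
s_i=\max\Bigl\{\varepsilon,\ \frac{v_i(A_i)}{w_i}\Bigr\},\qquad
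\mu_i=\frac{s_i}{t_i},\qquad
c_i(g)=\frac{v_i(g)}{s_i}=\frac{b_i(g)}{\mu_i}.
\]
We call $\mu_i$ the \emph{gain} of agent $i$ and $c_i(g)$ her \emph{current bid}. Agent $i$ is \emph{retired} if $i<n$ and $\mu_i\ge L^2$, and \emph{active} otherwise. She is \emph{light} if $w_i<W/L$, and \emph{heavy} otherwise.

Rule $U_1$ lets an active agent other than $n$ trade for a single good, regardless of what others bid for it. A heavy agent may do so only if this multiplies her gain by at least $L$.

\paragraph{Rule $U_2$:}
Let $q(g)=\max_k c_k(g)$ be the \emph{current price} of $g$, and let $q_{-i}(g)=\max_{k\ne i}c_k(g)$. Rule $U_2$ lets an active agent $i$ trade within
\[
D_i=\bigl\{g\in B:\ q_{-i}(g)\le L\cdot\min\{c_i(g),\,4w_i\}\bigr\}.
\]

\paragraph{Distributing the pool:}
Agent $i$ is \emph{open} if
\[
c_k(A_i)\le4Lw_i\qquad\text{for all }k\ne i.
\]
Only open agents receive goods after Phase 2. Let $C_i$ be the set of goods in the pool for which $i$ has the highest current bid. After tie-breaking, these sets also partition $B$. Lines~\ref{line:own}--\ref{line:rest} use the sets $C_i$, the current bids and the status of each agent as they stand at the end of Phase 2.

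\subsection{Proof of Theorem~\ref{thm:main}}
We begin with the invariants of Phase 1. Termination of both phases is shown in Theorem~\ref{thm:time}, which uses only these invariants and the definitions of the rules.

\begin{proposition}\label{prop:phase1}
Throughout Phase 1, the following hold.
\begin{enumerate}
\item Each agent $i$ has $v_i(A_i)\ge w_it_i$, unless she has not yet traded and $t_i=\varepsilon$.
\item Each agent $i$ has $p(A_i)\le2b_i(A_i)$.
\item If $|A_i|\ge2$, then $p(A_i)<4w_i$.
\item $p(A_n)\le2LW$.
\end{enumerate}
\end{proposition}
\begin{proof}
The statements hold for the initial empty bundles. Levels never decrease, so prices never increase. Also, $t_i$ and $b_i$ change only when $i$ trades. It therefore suffices to check the statements for agent $i$ just after she trades for a set $S$.

Before her level is doubled, we have $b_i(S)\ge p(S)\ge2w_i$. The doubling halves $b_i(S)$, which gives parts 1 and 2. Part 3 is Proposition~\ref{prop:minimal}. For part 4, a single good in $B_n$ has price at most $2LW$ because of the cap, and a larger bundle has price below $4W\le2LW$.
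\end{proof}

When Phase 1 ends, $p(B_i)<2w_i$ for all $i$. Thus every good in the pool is small, and $p(B)<2nW$. By part 3, every big good is then the whole bundle of some agent, whom we call its \emph{first owner}. Distinct big goods have distinct first owners, and every other bundle has price below $4W$. Writing $J$ for the set of small goods, we obtain
\begin{equation}\label{eq:small}
p(J)<6nW\le6L^3W .
\end{equation}
Since $4W\le2LW$, inequality~\eqref{eq:bid} holds for all agents when $g$ is small.

By part 1, every gain is at least $1$ when Phase 2 begins. In each trade of Phase 2, the new bundle $S$ satisfies $c_i(S)\ge2w_i$, so both $v_i(A_i)$ and $s_i$ at least double. Hence gains never decrease, current bids never increase, and $c_k(g)\le b_k(g)$ throughout. We also record that
\begin{equation}\label{eq:gain}
b_i(A_i)\le\mu_iw_i .
\end{equation}

The next proposition contains the one-way invariant: agent $n$ always remains open.

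\begin{proposition}\label{prop:open}
At any time in Phase 2, agent $i$ is open in each of the following cases.
\begin{enumerate}
\item She obtained her bundle by $U_2$.
\item $|A_i|\ne1$.
\item $i=n$.
\item She is heavy and $\mu_i<L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Current bids never increase, so an open agent stays open until she trades.

Suppose that $i$ trades for $S$ by $U_2$. If $|S|=1$, then $q_{-i}(S)\le4Lw_i$ by the definition of $D_i$. Otherwise Proposition~\ref{prop:minimal} gives $c_i(S)<4w_i$, and so $q_{-i}(S)\le L\,c_i(S)<4Lw_i$. This proves case 1.

A bundle obtained by $U_1$ is a single good held by an agent $i<n$, and $\mu_i\ge L$ if she is heavy. In cases 2--4 we may therefore assume that $A_i$ is still her bundle from Phase 1. It is enough to show that $b_k(A_i)\le4Lw_i$ for all $k\ne i$. We use Proposition~\ref{prop:phase1} and~\eqref{eq:bid}.
\begin{itemize}
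\item In case 2, the bundle is empty or consists of small goods of total price below $4w_i$.
\item In case 3, $b_k(A_n)\le p(A_n)\le2LW$ for all $k<n$.
\item In case 4, \eqref{eq:gain} gives $p(A_i)\le2b_i(A_i)<2Lw_i\le2LW$. Hence $b_k(A_i)\le p(A_i)<2Lw_i$ for all $k$.\qedhere
\end{itemize}
\end{proof}

Because retired agents do not trade, the most expensive goods never return to the pool.

\begin{proposition}\label{prop:released}
If the first owner $a$ of a big good $z$ trades in Phase 2, then $p(z)\le2L^2w_a$. Consequently, every good in the pool during Phase 2 has price at most $2L^2W$.
\end{proposition}
\begin{proof}
If $a=n$, then $p(z)\le2LW$ by Proposition~\ref{prop:phase1}. If $a<n$, consider the moment just before her first trade in Phase 2. She is active and holds $\{z\}$, so $p(z)\le2b_a(z)\le2\mu_aw_a<2L^2w_a$.

A big good can be in the pool only after its first owner has traded, and a small good has price below $4W\le2L^2W$.
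\end{proof}

In the rest of the proof, all quantities refer to the end of Phase 2. Since neither $U_1$ nor $U_2$ is applicable, the pool has the following two properties.

\begin{proposition}\label{prop:pool}
\leavevmode
\begin{enumerate}
\item Every active agent $i$ has $q(C_i)<2w_i$.
\item If $k<n$ is active and $T\subseteq B$ consists of small goods, then $c_k(T)<2w_k+q(T)/L$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $U_2$ is not applicable, $c_i(D_i)<2w_i$ for each active agent $i$. As $U_1$ is not applicable, each active agent $i<n$ has $c_i(g)<Lw_i$ for all $g\in B$, and $c_i(g)<2w_i$ if she is light.

For part 1, we have $q(C_i)=c_i(C_i)$, so it suffices to show that $C_i\subseteq D_i$. Let $g\in C_i$. Then $q_{-i}(g)\le c_i(g)$, and we need only check that $q_{-i}(g)\le4Lw_i$. For $i<n$ this follows from $c_i(g)<Lw_i$. For $i=n$, consider an agent $k<n$. If $k$ is active, then $c_k(g)<LW$. If $k$ is retired, then $c_k(g)\le p(g)/L^2\le2W$ by~\eqref{eq:bid} and Proposition~\ref{prop:released}.

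For part 2, let $g\in T\setminus D_k$. We claim that $c_k(g)\le4w_k$. Otherwise $k$ is heavy, and
\[
q_{-k}(g)\le p(g)<4W\le4Lw_k=L\cdot\min\{c_k(g),4w_k\},
\]
which puts $g$ in $D_k$. By the claim, $g\notin D_k$ means that $q_{-k}(g)>L\,c_k(g)$. Thus $c_k(T\setminus D_k)\le q(T)/L$, while $c_k(T\cap D_k)<2w_k$.
\end{proof}

Big goods in the pool are not covered by~\eqref{eq:small}, so we cannot afford to give them all to agent $n$. We place each of them by following the trades of the first owners.

\begin{proposition}\label{prop:host}
Each big good $z\in B$ can be assigned an open agent $h(z)$, its \emph{host}, such that $p(z)\le2L^2w_{h(z)}$ and distinct goods have distinct hosts.
\end{proposition}
\begin{proof}
Let $Z$ be the set of big goods whose first owners traded in Phase 2. It contains every big good that was in the pool at any time in Phase 2.

Let $y\in Z$ have first owner $a$, and suppose that her last trade used $U_1$. Then $a<n$, and her bundle is a single good, which we denote by $\sigma(y)$. Her utility has at least doubled since she held $y$. By~\eqref{eq:bid} and Proposition~\ref{prop:phase1},
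\[
p(\sigma(y))\ \ge\ b_a(\sigma(y))\ \ge\ 2b_a(y)\ \ge\ p(y).
\]
So $\sigma(y)$ is big. It was taken from the pool, and hence $\sigma(y)\in Z$.

The partial map $\sigma$ on $Z$ is injective, because distinct goods have distinct first owners, whose bundles are disjoint. Its image contains no good of $B$. Therefore the sequences
\[
z,\ \sigma(z),\ \sigma(\sigma(z)),\ \dots
\]
that start at the big goods $z\in B$ have no repetitions and are pairwise disjoint. Each ends at a good $z^*\in Z$ on which $\sigma$ is undefined.

Let $h(z)$ be the first owner of $z^*$. Her last trade used $U_2$, so she is open by Proposition~\ref{prop:open}. Prices do not decrease along the sequence, so $p(z)\le p(z^*)\le2L^2w_{h(z)}$ by Proposition~\ref{prop:released}. Disjoint sequences give distinct hosts.
\end{proof}

We can now bound what each agent receives in Lines~\ref{line:own}--\ref{line:rest}.

\begin{proposition}\label{prop:final}
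Let $A^*$ be the output of Algorithm~\ref{alg:main}. If $j$ is not open, then $A^*_j=A_j$ and $|A^*_j|=1$. If $j$ is open, then $c_k(A^*_j)\le16Lw_j$ for all $k\ne j$.
\end{proposition}
\begin{proof}
Hosts and agent $n$ are open, so only open agents receive further goods. The first claim now follows from case 2 of Proposition~\ref{prop:open}.

\emph{Line~\ref{line:own}.} An active open agent $j$ receives $C_j$, and $q(C_j)<2w_j$ by Proposition~\ref{prop:pool}.

Let $R$ be the set of goods still unallocated after this line. Let $R_2$ consist of those in $C_i$ for some active light agent $i$, and put $R_1=R\setminus R_2$. By Proposition~\ref{prop:pool},
\begin{equation}\label{eq:R2}
q(g)<\frac{2W}{L}\quad\text{for }g\in R_2,\qquad\text{and}\qquad q(R_2)\le\frac{2nW}{L}\le2L^2W .
\end{equation}
Now let $g\in R_1\cap C_i$. Agent $n$ is active and open, so $i<n$. Either $i$ is retired, or she is heavy and not open. In both cases $\mu_i\ge L$, the latter by case 4 of Proposition~\ref{prop:open}. With~\eqref{eq:bid}, this gives
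\begin{equation}\label{eq:R1}
q(g)=\frac{b_i(g)}{\mu_i}\le\frac{p(g)}{L}\qquad\text{for }g\in R_1 .
\end{equation}

\emph{Line~\ref{line:host}.} A big good $z\in R$ has $p(z)\ge4W$, so~\eqref{eq:R2} and~\eqref{eq:R1} both imply $q(z)\le p(z)/L$. By Proposition~\ref{prop:host}, each open agent $j$ receives at most one such good, and its current price is at most $2Lw_j$.

At this point, for every open agent $j$ and every $k\ne j$, the current bid of $k$ for $j$'s bundle is at most
\[
4Lw_j+2w_j+2Lw_j\le7Lw_j .
\]

\emph{Line~\ref{line:rest}.} Agent $n$ receives the set $T=R\cap J$. By~\eqref{eq:small}, \eqref{eq:R2} and~\eqref{eq:R1},
\[
q(T)\le\frac{p(J)}{L}+2L^2W\le8L^2W .
\]
Consider an agent $k<n$. If she is active, Proposition~\ref{prop:pool} gives $c_k(T)<2w_k+8LW\le9LW$. If she is retired, then $c_k(T)\le p(J)/L^2\le6LW$. In both cases $c_k(A^*_n)\le7LW+9LW=16Lw_n$.
\end{proof}

The output is complete by construction. To verify its fairness, let $j$ be open and let $k\ne j$. Proposition~\ref{prop:final} says that
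\[
v_k(A^*_j)\le16L\,w_j\,s_k .
\]
If $v_k(A_k)>0$, then $v_k(A_k)/w_k\ge\delta/W>\varepsilon$. Hence $s_k=v_k(A_k)/w_k\le v_k(A^*_k)/w_k$, and the inequality of Theorem~\ref{thm:main} follows. If $v_k(A_k)=0$, then $s_k=\varepsilon$ and $v_k(A^*_j)\le16LW\varepsilon<\delta$. This forces $v_k(A^*_j)=0$, and the inequality holds again. It is trivial for $k=j$, and every agent who is not open has a single good.

The running time is the last part of Theorem~\ref{thm:main} to be proved.

\begin{theorem}\label{thm:time}
Let $V=\max_iv_i(M)$ and $K=\log_2(17LrV/\delta)$. Algorithm~\ref{alg:main} makes at most $nK$ trades and uses $O(nmK(n+\log m))$ arithmetic operations. For rational input, it runs in polynomial time.
\end{theorem}
\begin{proof}
For agent $i$, follow the quantity $t_i$ during Phase 1 and $s_i$ during Phase 2. It starts at $\varepsilon$, never decreases, and at least doubles whenever $i$ trades. By part 1 of Proposition~\ref{prop:phase1} and the definition of $s_i$, it never exceeds $V/w_1$. Thus $i$ trades at most $\log_2(V/(w_1\varepsilon))=K$ times.

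In each iteration, $O(nm)$ operations compute all bids and the two highest bids for each good, and so test all preconditions. A minimal set is found in $O(m\log m)$ operations. The hosts are found by following disjoint sequences of total length at most $n$. Finally, each $t_i$ is $\varepsilon$ times a power of two that is at most $2^K$, and each $s_i$ is $\varepsilon$ or a bundle value divided by a weight. All numbers therefore have polynomial length.
\end{proof}

\section{Conclusion and Open Problems}\label{sect:conclusion}
We have shown that the best approximation of WEFX for $n$ additive agents is $\Theta(n^{-1/3})$, and that it is attained in polynomial time. Unequal entitlements thus change the nature of approximate EFX, for which a constant factor is available when all weights are equal.

Several questions remain. Our two bounds differ by a constant factor, and we do not know the exact value of $\alpha^*(n)$ even for small $n$. The dependence on the weight ratio $r$ is also open when $n$ is unrestricted: approximate EFX gives a factor $\Omega(1/r)$, while Theorem~\ref{thm:lower} with $k=\sqrt r$ rules out factors above $1/\sqrt r$. Finally, Theorem~\ref{thm:lower} shows that a factor $\alpha$ may require on the order of $\alpha^3n$ goods to be left over. We do not know whether this many always suffice.

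\begin{thebibliography}{99}

\bibitem[Akrami et~al.(2026)]{Akrami26}
H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach.
EFX need not exist. arXiv:2604.18216, 2026.

\bibitem[Amanatidis et~al.(2020)]{Amanatidis20}
G.~Amanatidis, E.~Markakis, and A.~Ntokos.
Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination.
\emph{Theoretical Computer Science}, 841:94--109, 2020.

\bibitem[Babaioff et~al.(2024)]{Babaioff24}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
\emph{Mathematics of Operations Research}, 49(4), 2024.

\bibitem[Barman et~al.(2018)]{Barman18}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations. In \emph{EC}, 2018.

\bibitem[Bu et~al.(2022)]{Bu22}
X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao.
Fair division with prioritized agents. arXiv:2211.16143, 2022.

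\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Caragiannis et~al.(2019)]{Caragiannis19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Chakraborty et~al.(2021)]{Chakraborty21}
M.~Chakraborty, A.~Igarashi, W.~Suksompong, and Y.~Zick.
Weighted envy-freeness in indivisible item allocation.
\emph{ACM Transactions on Economics and Computation}, 9(3), 2021.

\bibitem[Chaudhury et~al.(2020)]{Chaudhury20}
B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn.
EFX exists for three agents. In \emph{EC}, 2020.

\bibitem[Chaudhury et~al.(2021a)]{Chaudhury21rainbow}
B.~R. Chaudhury, J.~Garg, K.~Mehlhorn, R.~Mehta, and P.~Misra.
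Improving EFX guarantees through rainbow cycle number. In \emph{EC}, 2021.

\bibitem[Chaudhury et~al.(2021b)]{Chaudhury21charity}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness.
\emph{SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem[Farhadi et~al.(2019)]{Farhadi19}
A.~Farhadi, M.~Ghodsi, M.~Hajiaghayi, S.~Lahaie, D.~Pennock, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods to asymmetric agents.
\emph{Journal of Artificial Intelligence Research}, 64:1--20, 2019.

\bibitem[Farhadi et~al.(2021)]{Farhadi21}
A.~Farhadi, M.~Hajiaghayi, M.~Latifian, M.~Seddighin, and H.~Yami.
Almost envy-freeness, envy-rank, and Nash social welfare matchings. In \emph{AAAI}, 2021.

\bibitem[Foley(1967)]{Foley67}
D.~K. Foley.
Resource allocation and the public sector.
\emph{Yale Economic Essays}, 7(1):45--98, 1967.

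\bibitem[Lipton et~al.(2004)]{Lipton04}
R.~Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem[Neoh and Teh(2025)]{NeohTeh25}
T.~Y. Neoh and N.~Teh.
Understanding EFX allocations: Counting and variants. In \emph{AAAI}, 2025.

\bibitem[Plaut and Roughgarden(2020)]{PlautRo20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

\bibitem[Prakash~HV(2026)]{Prakash26}
Vishwa Prakash HV.
$1/\sqrt2$-EFX allocations exist. arXiv:2611.41829, 2026.

\bibitem[Springer et~al.(2024)]{Springer24}
M.~Springer, M.~Hajiaghayi, and H.~Yami.
Almost envy-free allocations of indivisible goods or chores with entitlements. In \emph{AAAI}, 2024.

\bibitem[Steinhaus(1948)]{Steinhaus48}
H.~Steinhaus.
The problem of fair division.
\emph{Econometrica}, 16(1):101--104, 1948.

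\bibitem[Suksompong(2025)]{Suksompong25}
W.~Suksompong.
Weighted fair division of indivisible items: A review.
\emph{Information Processing Letters}, 187, 2025.

\end{thebibliography}
\end{document}
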